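# Zeno effect in quantum-walk dynamics at every coin angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete-time quantum walk on a line when the only control is a sequence of projective position measurements. Measurements at the origin are known to give a Zeno effect above a critical coin angle, but at any fixed angle $0<\theta<\pi/2$ their survival probability vanishes at long times. We show that this limitation disappears when the measured set of sites may change from one measurement to the next. For every such $\theta$ and every sufficiently late time of the right parity, $N$ measurements fixed in advance return the particle to the origin, or deliver it to any chosen site, with its coin state preserved and with failure probability $O(1/N)$. The same holds for an unknown state supported on any finite set of sites, with a constant independent of that set. No schedule can improve the order $1/N$.

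## I. Introduction

A quantum system that is repeatedly tested for membership in a subspace tends to remain in it. This is the quantum Zeno effect (QZE) [1], and the evolution that continues inside the subspace is the Zeno dynamics [2]. A slowly changing sequence of projections can drag a state along with it [3], and projections can turn commuting Hamiltonians into a noncommuting set of controls [4]. These mechanisms need consecutive measurements to be nearly identical in the Heisenberg picture. In continuous time one simply shortens the interval between them. A discrete-time quantum walk (DTQW) has no interval shorter than one step.

Chandrashekar [5] found that a DTQW nevertheless has a Zeno region. Projecting onto the origin every two steps raises the survival probability above its undisturbed value when the coin angle $\theta$ and the number of measurements exceed critical values. He proposed using this to preserve the coin state at a chosen position. Since then the undisturbed return probability has been found in closed form [6], monitored recurrence has been analyzed and observed [7], and the timing of Zeno measurements has been optimized in other systems [8]. Revivals of a walk have been obtained with time-dependent coins [9], and exact reversal with a unitary intervention on the coin [10]. These revivals require control of the coin. For free waves, focusing by amplitude modulation alone is known from Fresnel zone plates and their optimized forms [11].

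In this paper we show that position measurements alone restore the state of the walk with probability arbitrarily close to one, for every $0<\theta<\pi/2$. The optimal long-time loss with $N$ measurements is of order $1/N$, as in the continuous-time QZE. We use the reversal principle of Ref. [10] and the projected Hamiltonians of Refs. [2,4]. The new step is to obtain both from sharp position projections and the fixed walk. Long waiting times supply the small rotations that a single step cannot, and a nested family of measured sets keeps the total loss of order $1/N$.

Section II describes the walk and the limitation of measurements at one site. Section III states and proves the results for time-dependent position subspaces. Section IV contains concluding remarks.

## II. Discrete-time quantum walk and its decay at a single site

The walk acts on $\mathcal H_c\otimes\mathcal H_p=\mathbb C^2\otimes\ell^2(\mathbb Z)$. One step is $W=S(B\otimes 1)$, where $S$ moves the coin state $|0\rangle$ one site to the left and $|1\rangle$ one site to the right, and

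$$
B=\begin{pmatrix}e^{i\xi}\cos\theta&e^{i\zeta}\sin\theta\\-e^{-i\zeta}\sin\theta&e^{-i\xi}\cos\theta\end{pmatrix}.
$$

We assume $0<\theta<\pi/2$. At $\theta=0$ the particle never returns, and at $\theta=\pi/2$ it returns every two steps. Let $X$ be the position operator, $R$ the translation by one site to the right, and $\Pi_\Lambda$ the projector onto a set of sites $\Lambda$, acting trivially on the coin.

Conjugation by $e^{i\xi X}e^{i(\xi-\zeta)\sigma_z/2}$ removes $\xi$ and $\zeta$ from $W$. It fixes every $\Pi_\Lambda$ and changes $R$ only by a phase. We therefore set $\xi=\zeta=0$.

On a plane wave $e^{ikx}\chi$ the walk acts through the matrix

$$
W(k)=e^{ik\sigma_z}e^{i\theta\sigma_y}=e^{i\omega(k)\Sigma(k)},\qquad \cos\omega=\cos\theta\cos k,
$$

where $0<\omega<\pi$ and

$$
\Sigma(k)=\frac{\sin k\,(\sin\theta\,\sigma_x+\cos\theta\,\sigma_z)+\sin\theta\cos k\,\sigma_y}{\sin\omega(k)},\qquad \Sigma(k)^2=1 .
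$$

The real matrix $\Gamma=\cos\theta\,\sigma_x-\sin\theta\,\sigma_z$ squares to one and anticommutes with every $\Sigma(k)$. Hence

$$
\Gamma W\Gamma=W^{-1}. \tag{1}
$$

The angle $\gamma$ between the axes of $\Sigma(k)$ and $\Sigma(k+\pi/2)$ satisfies

$$
\sin\gamma=\frac{\sin\theta}{\sin\omega(k)\,\sin\omega(k+\pi/2)}\ge\sin\theta. \tag{2}
$$

The velocity operator is $V(k)=-v(k)\Sigma(k)$, with

$$
v(k)=\omega'(k)=\frac{\cos\theta\,\sin k}{\sqrt{1-\cos^2\theta\cos^2k}}.
$$

For $0<|w|<\cos\theta$ there is a unique $k_w\in(0,\pi/2)$ with $v(k_w)=|w|$. Let $u_w$ be a unit eigenvector of $V(k_w)$ with eigenvalue $w$. Since $V(k+\pi)=V(k)$ and $V(-k)=V(k)^*$, the plane waves of velocity $w$ are

$$
(k_w,u_w),\quad(k_w+\pi,u_w),\quad(-k_w,u_w^*),\quad(\pi-k_w,u_w^*). \tag{3}
$$

In particular, the spectral measures of $V$ have no atoms.

We use the weak limit theorem [12]: as $T\to\infty$, the distribution of $X/T$ in the state $W^T\Psi$ converges weakly to the spectral measure of $V$ in $\Psi$. It extends from finitely supported states to all states by approximation in norm. One consequence is that the undisturbed probability $P(0,t)$ of being at the origin tends to zero. Another is the following.

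> **Ballistic separation.** If $I$ is an interval, $\Psi=1_I(V)\Psi$, and $\ell$ is fixed, then the weight of $W^T\Psi$ outside $\{x:[x-\ell,x+\ell]\subset TI\}$ tends to zero.

Now start at the origin and measure only there. The formula of Ref. [6] gives $P(0,2)=\sin^2\theta$ and, by the asymptotics of Legendre polynomials, $P(0,t)\sim2\tan\theta/(\pi t)$ for even $t$. The Zeno condition $P(0,2)^{t/2}>P(0,t)$ of Ref. [5] therefore fails at long times for every fixed $\theta$.

No other timing keeps the survival probability from vanishing. Odd intervals give zero. For an interval $2m$, let $A_m$ be the $2\times2$ block of $W^{2m}$ from the origin to itself. The two extreme paths carry total probability $\cos^{4m-2}\theta$, so $\|A_m\|<1$. Also $\|A_m\|\to0$, so $\sup_m\|A_m\|<1$. A schedule of long duration contains either many intervals or a long one. Its survival probability thus tends to zero as $t\to\infty$, uniformly over all schedules.

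## III. Zeno effect in time-dependent position subspaces

A *schedule* consists of times $0<t_1<\dots<t_N<t$ and sets $\Lambda_1,\dots,\Lambda_N$, all fixed in advance. At time $t_j$ we ask whether the particle is in $\Lambda_j$. If every answer is yes, the unnormalized final state is $K\Psi$, where

$$
K=W^{t-t_N}\Pi_{\Lambda_N}W^{t_N-t_{N-1}}\cdots\Pi_{\Lambda_1}W^{t_1}.
$$

For a given initial state at the origin, let $P_N(t)$ be the supremum of $\|\Pi_{\{0\}}K\Psi\|^2$ over schedules with at most $N$ measurements.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Fix $0<\theta<\pi/2$, an integer $N\geq1$, a finite set of sites $\Omega$, and an integer $a$. For every sufficiently large $t\equiv a\pmod 2$ there are a phase $\varphi$ and a schedule of at most $N$ measurements, with finite sets $\Lambda_j$, such that*

$$
\|K\Psi-e^{i\varphi}R^a\Psi\|\le\frac{C}{N\sin^2\theta} \tag{4}
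$$

*for every unit vector $\Psi$ supported on $\Omega$.*

**Theorem 2.** *For $0<\theta<\pi/2$, every $N$, and every initial coin state,*

$$
1-\frac{2C}{N\sin^2\theta}\le\liminf_{\substack{t\to\infty\\ t\ \mathrm{even}}}P_N(t)\le\limsup_{t\to\infty}P_N(t)\le\cos^{2N+2}\!\frac{\pi}{2N+2}. \tag{5}
$$

The right side is $1-\pi^2/(4N)+O(N^{-2})$, so the optimal loss has order exactly $1/N$.

*Proof of Theorem 2, given Theorem 1.* The first inequality is (4) with $\Omega=\{0\}$ and $a=0$.

The last is the standard geometric bound for Zeno dragging. Pad the schedule with trivial projections so that it has exactly $N$. Take the initial state and the normalized states after the $N+1$ projections, including the final one onto the origin, and carry them back to time zero with $W^{-1}$. Let $\delta_j\in[0,\pi/2]$ be the angles between consecutive rays.

The success probability is $\prod_j\cos^2\delta_j$. The triangle inequality gives $\sum_j\delta_j\ge\arccos\sqrt{P(0,t)}$, which tends to $\pi/2$. Since $\ln\cos$ is concave and decreasing, the bound follows. ∎

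### A. Reduction to an echo

By (1), applying $\Gamma$ halfway through an evolution undoes it. We will imitate this operation with measurements. Fix an integer $n\ge2$ and put

$$
L=46n,\qquad \varepsilon=\frac{335}{n\sin^2\theta}.
$$

**Proposition 3.** *Let $M=\Gamma R^aW^r$, with $r\in\{0,1\}$ and $a+r$ even, and let $\mathcal K$ be a finite-dimensional subspace. There are positive even integers $\tau_1,\dots,\tau_L$ such that, for every sufficiently large $T$, some operator*

$$
G=\Pi_{\Lambda_L}W^{\tau_L}\cdots\Pi_{\Lambda_1}W^{\tau_1} \tag{6}
$$

*satisfies $\|(W^TGW^T-M)\Psi\|\le2\varepsilon$ for all unit vectors $\Psi\in\mathcal K$.*

*Proof of Theorem 1, given Proposition 3.* For $N<184$, (4) is trivial with the constant chosen below. Otherwise take $n=\lfloor N/92\rfloor\geq N/184$. Choose $r\in\{0,1\}$ with the parity of $a$, and let $\mathcal K$ be the space of states supported on $\Omega$.

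Run $r$ free steps. Then run an echo approximating $\Gamma$ on $W^r\mathcal K$, followed by an echo approximating $\Gamma R^aW^r$ on $\Gamma W^r\mathcal K$. By (1), the ideal product is

$$
(\Gamma R^aW^r)\,\Gamma\,W^r=R^a .
$$

All factors are contractions, so the error is at most $4\varepsilon$. There are $92n\le N$ measurements, and $C=2.5\times10^5$ suffices.

Each echo can have any sufficiently large even duration, so every large $t\equiv a\pmod2$ is obtained. Finally, the sets can be cut off at the light cone of $\Omega$. ∎

It remains to prove Proposition 3. Sections III B–D treat a single velocity. Section III E treats all velocities together, at the same $L$ measurement times.

### B. Quasiperiodic measurements of a plane wave

Put $d=\lceil2\log_2n\rceil+1$. Let $y=(y_0,\dots,y_d,y_*)$ range over a torus with normalized uniform measure. Define the sign $s_i(y)$ to be $+1$ for $y_i\in[0,\pi)$ and $-1$ for $y_i\in[\pi,2\pi)$.

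A *mask* is a $\{0,1\}$-valued function of these signs. A *pattern* consists of masks $g_1,\dots,g_L$ and a frequency vector $\kappa=(\kappa_0,\dots,\kappa_d,\pi/2)$. For each offset $y$, a pattern defines an operator $G(y)$ of the form (6), with

$$
\Lambda_\nu=\{x:g_\nu(y+\kappa x)=1\}.
$$

On wave functions $e^{ikx}\Phi(y+\kappa x)$, the projection $\Pi_{\Lambda_\nu}$ multiplies $\Phi$ by $g_\nu$. A step of the walk replaces $\Phi$ by

$$
(\mathcal W_k\Phi)(y)=e^{ik}|0\rangle\langle0|B\,\Phi(y+\kappa)+e^{-ik}|1\rangle\langle1|B\,\Phi(y-\kappa). \tag{7}
$$

Thus $\mathcal W_k$ multiplies the Fourier coefficient of $e^{ij\cdot y}$ by $W(k+j\cdot\kappa)$. Write

$$
\mathcal G_k=g_L\mathcal W_k^{\tau_L}\cdots g_1\mathcal W_k^{\tau_1},
$$

and identify coin vectors with constant functions on the torus. Then

$$
(G(y)\Psi)(x)=\int\frac{dk}{2\pi}\,e^{ikx}\,(\mathcal G_k\hat\Psi(k))(y+\kappa x).
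$$

For each $x$, shift the variable $y$ by $-\kappa x$ in the average over $y$. Parseval's identity in $x$ then gives

$$
\mathbb E_y\|(G(y)-M)\Psi\|^2=\int\frac{dk}{2\pi}\,\|\mathcal G_k\hat\Psi(k)-M(k)\hat\Psi(k)\|^2. \tag{8}
$$

Define the error of the pattern at velocity $w$ by

$$
e(w)=\|\mathcal G_{k_w}u_w-M(k_w)u_w\|.
$$

This is continuous on $0<|w|<\cos\theta$. The error is the same for all four waves in (3). Indeed, $\mathcal G_k$ and $M(k)$ are $\pi$-periodic because the $\tau_\nu$ and $a+r$ are even, and both are complex conjugated under $k\to-k$.

**Lemma 4.** *Let $0<|w|<\cos\theta$ and $k_w\ne\pi/4$. For every sufficiently large integer $\lambda$, the waiting times $\tau_\nu=2\lambda^\nu$ admit a pattern with $e(w)<\varepsilon$.*

To prove this, put $k=k_w$, $u=u_w$, $\Sigma_0=\Sigma(k)$ and $\Sigma_1=\Sigma(k+\pi/2)$. The vector $u$ is an eigenvector of $\Sigma_0$, and $M(k)u$ equals $\Gamma u$ up to a phase.

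### C. Zeno rotations in an ideal model

For $J\subset\{0,\dots,d,*\}$ let $s_J=\prod_{i\in J}s_i$. These Walsh functions form an orthonormal basis for the functions of the signs. Put $p(J)=1$ if $*\in J$, and $p(J)=0$ otherwise.

An *ideal step* is the unitary

$$
s_J\,\chi\longmapsto s_J\,e^{i\alpha_J\Sigma_{p(J)}}\chi, \tag{9}
$$

followed by a mask. At step $\nu$, two of the angles are imposed:

$$
\alpha_\varnothing=\tau_\nu\omega(k),\qquad \alpha_{\{*\}}=\tau_\nu\omega(k+\pi/2).
$$

All other angles may be chosen freely at each step. Section III D shows that the walk realizes such steps to any accuracy.

Two kinds of evolution are available.

**(a)** Consider functions of $s_0,\dots,s_d$ times a fixed eigenvector of $\Sigma_0$. On these, (9) implements $e^{i\delta H}$, up to a known overall phase, for any Hermitian $H$ diagonal in the Walsh basis. This needs only the differences $\alpha_J-\alpha_\varnothing$, which are free.

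**(b)** Consider $s_0$ times coin-valued functions of the remaining signs. Here no imposed angle occurs. So (9) implements $e^{i\delta H}$ for any $H=\sum_Jh_J|s_J\rangle\langle s_J|\otimes\Sigma_{p(J)}$ with real $h_J$.

We need a state-dependent form of the usual Zeno estimate. Let $P$ be a projector, let $P\Phi=\Phi$, and put $\Phi(z)=e^{izPHP}\Phi$. Then for a duration $Z$ divided into $m$ steps,

$$
\|(Pe^{iZH/m})^m\Phi-\Phi(Z)\|\le\frac{Z^2\|H\|}{2m}\sup_{0\le z\le Z}\|(1-P)H\Phi(z)\|. \tag{10}
$$

To see this, put $\delta=Z/m$. The derivative of $Pe^{i(\delta-z)H}\Phi(z_0+z)$ with respect to $z$ is

$$
-iPe^{i(\delta-z)H}(1-P)H\Phi(z_0+z).
$$

Since $\|Pe^{i(\delta-z)H}(1-P)\|\le(\delta-z)\|H\|$, integrating over $0\le z\le\delta$ and summing over the $m$ steps gives (10).

A constant function vanishes nowhere, so a mask that removes a sizable part of the torus causes a sizable loss. We therefore begin with a very small hole and double it repeatedly.

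**Lemma 5.** *With at most $7n$ steps of type (a), the function $1$ can be taken to $(1+s_1)/\sqrt2$, up to a phase, with norm error at most $54/n$. The same holds in the opposite direction.*

*Proof.* Let $D_m$ be the indicator of $\{s_1=\dots=s_m=-1\}$, and put

$$
\phi_m=\frac{1-D_m}{\sqrt{1-2^{-m}}}.
$$

Then $\phi_1=(1+s_1)/\sqrt2$ and $\|\phi_d-1\|\le\sqrt{2\cdot2^{-d}}\le1/n$.

Fix $1\le m<d$ and put $f=2^{-m}$. Let $E$ project onto the constants, and let $E'$ project onto the Walsh functions containing $s_{m+1}$. Take

$$
P=1-D_{m+1},\qquad H=E-(2-f)E',
$$

so that $\|H\|\le2$. Using $D_{m+1}=D_m(1-s_{m+1})/2$, we find

$$
H\phi_m=\sqrt{1-f}\cdot 1,\qquad H\phi_{m+1}=\sqrt{1-f/2}\,(1-s_{m+1}D_m). \tag{11}
$$

It follows that

$$
PH\phi_m=\rho\,\phi_{m+1},\qquad PH\phi_{m+1}=\rho\,\phi_m,\qquad \rho^2=(1-f)(1-f/2)\ge\tfrac38 .
$$

The Zeno trajectory from $\phi_{m+1}$ is therefore $\cos(\rho z)\phi_{m+1}+i\sin(\rho z)\phi_m$. It reaches $i\phi_m$ at $Z=\pi/(2\rho)$. The same evolution takes $\phi_m$ to $i\phi_{m+1}$.

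By (11), $(1-P)H\phi_m$ and $(1-P)H\phi_{m+1}$ are real multiples of $D_{m+1}$, each of norm at most $\sqrt{2f}$. The supremum in (10) is thus at most $\sqrt{2f}$ on either trajectory. With $n_m$ steps the error is at most

$$
\frac{2\sqrt2\,\pi^2}{3}\,\frac{\sqrt f}{n_m}<\frac{10\cdot2^{-m/2}}{n_m}.
$$

Choose $n_m=\lceil n2^{-m/4}\rceil$, and run through $m=d-1,\dots,1$ or through the reverse order. Since $\sum_{m\ge1}2^{-m/4}<5.3$, the total error is at most $1/n+53/n$. The number of steps is at most $5.3n+d-1\le7n$. ∎

The signs in Lemma 5 may be relabeled. All its operators may also be conjugated by multiplication by $s_0$, because this fixes the masks and permutes the Walsh basis.

Put $\beta=(1-s_1)(1+s_*)/2$, a unit vector. We now pass, up to known phases, through the states

$$
u\ \to\ \frac{1+s_0}{\sqrt2}\,u\ \to\ s_0u\ \to\ s_0\phi_1u\ \to\ s_0\beta u\ \to\ s_0\beta\,\Gamma u. \tag{12}
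$$

*First three arrows.* The first is Lemma 5 on the signs $s_0,\dots,s_{d-1}$. The second is its reverse conjugated by $s_0$, since $s_0(1+s_0)=1+s_0$. The third is Lemma 5 on $s_1,\dots,s_d$, conjugated by $s_0$.

*Fourth arrow.* Use (b), with the mask $P$ that removes $\{s_1=s_*=-1\}$ and with

$$
H=\bigl(|s_0\rangle\langle s_0|-|s_0s_1\rangle\langle s_0s_1|\bigr)\otimes\Sigma_0 .
$$

If $\Sigma_0u=\pm u$, then

$$
PH(s_0\phi_1u)=\pm\frac{s_0\beta u}{\sqrt2},\qquad PH(s_0\beta u)=\pm\frac{s_0\phi_1u}{\sqrt2}.
$$

The two states are exchanged, up to a phase, at $Z=\pi/\sqrt2$. As $\|H\|=1$, (10) bounds the error of $n$ steps by $\pi^2/(4n)$.

*Fifth arrow.* Use (b) with $P=(1+s_*)/2$. Let $E_p$ project onto the Walsh functions with $p(J)=p$, and take

$$
H=\frac{2}{\sin\gamma}\,\bigl(E_1\otimes\Sigma_1-\cos\gamma\,E_0\otimes\Sigma_0\bigr).
$$

For both values of $p$ we have $PE_p(s_0\beta)=s_0\beta/2$. Hence $PHP$ acts on $s_0\beta\chi$ as the coin matrix

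$$
\Sigma_\perp=\frac{\Sigma_1-\cos\gamma\,\Sigma_0}{\sin\gamma}.
$$

This matrix squares to one and anticommutes with $\Sigma_0$. At $Z=\pi/2$ the coin state is $i\Sigma_\perp u$. Both this vector and $\Gamma u$ are unit eigenvectors of $\Sigma_0$ orthogonal to $u$, so they agree up to a phase. By (2), $\|H\|\le2/\sin\theta$, and the error of $n$ steps is at most $\pi^2/(2n\sin^2\theta)$.

We finish by traversing the first four arrows of (12) backwards, with $\Gamma u$ in place of $u$. On reaching $s_0\Gamma u$, we insert one step with a trivial mask. Its free angle $\alpha_{\{0\}}$ is chosen so that the final state has the phase of $M(k)u$.

The construction uses at most $6\cdot7n+3n+1\le L$ steps. We pad it to exactly $L$ at the same point, with trivial masks and $\alpha_{\{0\}}=0$.

All steps are contractions, so the errors of the blocks, each evaluated on its intended input, add. The ideal steps therefore take $u$ to $M(k)u$ with error at most

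$$
\frac{324}{n}+\frac{\pi^2}{2n}+\frac{\pi^2}{2n\sin^2\theta}<\frac{334}{n\sin^2\theta}. \tag{13}
$$

### D. Realization of the ideal steps by waiting

**Lemma 6.** *Let $k\notin(\pi/4)\mathbb Z$, let $A$ be a positive integer, and let $q_0,\eta>0$. For all sufficiently large $\lambda$, the phases*

$$
2\lambda^\nu\,\omega(k+p\pi/2+lq),\qquad 1\le\nu\le L,\quad p\in\{0,1\},\quad l\in\mathbb Z,\ 0<|l|\le A,
$$

*can be brought simultaneously within $\eta$ of any prescribed values modulo $2\pi$ by a choice of $q\in[0,q_0]$.*

*Proof.* We first show that no nontrivial linear combination of the functions $q\mapsto\omega(k+p\pi/2+lq)$ is constant on an interval. Otherwise

$$
\sum_{l,p}c_{l,p}\,l\,v(k+p\pi/2+lq)=0. \tag{14}
$$

Define $\varrho>0$ by $\cosh\varrho=1/\cos\theta$. The function $v$ is analytic in the strip $|\operatorname{Im}z|<\varrho$, and $v^2$ is meromorphic with poles exactly at $\pi\mathbb Z\pm i\varrho$.

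Choose $c_{l_0,p_0}\ne0$ with $|l_0|$ maximal. Equation (14) continues to the strip $|\operatorname{Im}q|<\varrho/|l_0|$. Let $q$ approach the boundary point at which $k+p_0\pi/2+l_0q=i\varrho$. The term $(l_0,p_0)$ diverges, while all others stay bounded:

- For $|l|<|l_0|$, the argument of $v$ remains inside its strip.
- For $l=l_0$ and $p\ne p_0$, it tends to $\pm\pi/2+i\varrho$.
- For $l=-l_0$, it tends to $2k+(p+p_0)\pi/2-i\varrho$, which is not a pole because $k\notin(\pi/4)\mathbb Z$.

This contradicts (14).

Now take a nonzero integer combination $\Theta_\lambda(q)$ of the phases in the lemma, and let $\nu$ be the largest time index that occurs. Then

$$
\Theta_\lambda=2\lambda^\nu\bigl(F+O(1/\lambda)\bigr)\quad\text{in }C^2[0,q_0],
$$

where $F$ is real analytic and, by the first part, nonconstant. So $F'$ has finitely many zeros in $[0,q_0]$. Outside arbitrarily small neighborhoods of these zeros, integration by parts bounds the integral of $e^{i\Theta_\lambda}$ by $O(\lambda^{-\nu})$. Hence $\int_0^{q_0}e^{i\Theta_\lambda}dq\to0$.

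By Weyl's criterion, the phase vector with $q$ uniform on $[0,q_0]$ tends in distribution to the uniform measure on its torus. For large $\lambda$ it therefore meets every ball in a fixed finite cover by balls of radius $\eta/2$. ∎

*Proof of Lemma 4.* The function $s_J$ contains only Fourier modes with $j_i$ odd for $i\in J$ and $j_i=0$ for $i\notin J$. Different Walsh functions thus have disjoint Fourier supports.

Since $\tau_\nu$ is even and $W(k+\pi)=-W(k)$, all odd values of $j_*$ act like $j_*=1$. In particular, $\mathcal W_k^{\tau_\nu}$ agrees exactly with (9) for $J=\varnothing$ and $J=\{*\}$.

Put $\eta=1/(4Ln)$. Choose $Q$ so that the part of each $s_J$ outside $|j_0|,\dots,|j_d|\le Q$ has norm at most $\eta$. Set

$$
\kappa_i=(2Q+1)^iq,\qquad 0\le i\le d.
$$

The integers $l=\sum_{i=0}^dj_i(2Q+1)^i$ are distinct for distinct retained vectors $(j_0,\dots,j_d)$. Let $A$ be their largest modulus. Choose $q_0$ so that

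$$
\|\Sigma(k+p\pi/2+lq)-\Sigma_p\|\le\eta\qquad\text{for }|l|\le A,\quad 0\le q\le q_0 .
$$

Each pair $(l,p)$ with $l\ne0$ belongs to at most one $J$. For large $\lambda$, Lemma 6 gives a value of $q$ for which every corresponding phase is within $\eta$ of the required angle $\alpha_J$, at all $L$ steps. The lemma is uniform in the prescribed values, so it does not matter that these angles depend on $\lambda$.

On $s_J\chi$ with $\|\chi\|=1$, the true and ideal unitaries then differ by at most $2\eta$ on the retained modes and $2\eta$ on the rest. Because the Fourier supports are disjoint, the bound $4\eta$ holds in operator norm on the span of all the $s_J\chi$.

The ideal steps preserve this span, so the accumulated difference is at most $4L\eta=1/n$. Together with (13), this gives $e(w)<\varepsilon$. ∎

### E. Echo for the full wave function

*Proof of Proposition 3.* Let $P_{\mathcal K}$ project onto $\mathcal K$, and put

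$$
\mu(I)=\operatorname{tr}[P_{\mathcal K}1_I(V)].
$$

This measure has no atoms, and its total mass is $\dim\mathcal K$.

Let $O_\lambda$ be the set of velocities at which some pattern has $e(w)<\varepsilon$, for the waiting times $\tau_\nu=2\lambda^\nu$. This set is open. By Lemma 4, $\mu$-almost every velocity lies in $O_\lambda$ for all large $\lambda$. We can therefore fix $\lambda$ and a compact subset of $O_\lambda$ whose complement has measure less than $\varepsilon^2/4$.

By compactness, the real line can be divided into finitely many intervals $I_b$ of two kinds. On a *good* interval, the velocity has one sign and a single pattern has $e(w)<\varepsilon$ throughout. The remaining *bad* intervals have total measure less than $\varepsilon^2/4$, and we assign them arbitrary patterns. By subdividing, we also arrange that

$$
\mu(I_b)\le\frac{\varepsilon^4}{16\dim\mathcal K}\quad\text{for every }b. \tag{15}
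$$

None of these choices depends on $T$.

Give the patterns independent uniform offsets $y_b$, and let $G_b$ be the operator (6) for pattern $b$ with its offset. Write $\Psi_b=1_{I_b}(V)\Psi$. Define positive operators $Y_b$ on $\mathcal K$ by

$$
\langle\Psi|Y_b|\Psi\rangle=\|(G_b-M)W^T\Psi_b\|^2 .
$$

This quantity is always at most $4\|\Psi_b\|^2$, so $\operatorname{tr}Y_b\le4\mu(I_b)$.

On a good interval, the Fourier transform of $W^T\Psi_b$ is, for almost every $k$, a multiple of one of the vectors in (3) with $w\in I_b$. Equation (8) then bounds the mean by $\varepsilon^2\|\Psi_b\|^2$. Adding the bad intervals gives

$$
\sum_b\mathbb EY_b\le2\varepsilon^2
$$

as an operator inequality on $\mathcal K$. By independence and (15), the fluctuation in Hilbert–Schmidt norm obeys

$$
\mathbb E\Bigl\|\sum_b(Y_b-\mathbb EY_b)\Bigr\|_{\rm HS}^2\le16\sum_b\mu(I_b)^2\le\varepsilon^4 .
$$

For each $T$ there are consequently deterministic offsets with

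$$
\sum_bY_b\le3\varepsilon^2. \tag{16}
$$

Fix such offsets. Define $\Lambda_\nu$ by using the $\nu$th set of pattern $b$ on the sites with $x/T\in I_b$, and let $G$ be the resulting operator (6).

Each of $G$, $G_b$ and $M$ moves the particle by at most $\ell=\sum_\nu\tau_\nu+|a|+1$ sites, which is independent of $T$. By ballistic separation, $W^T\Psi_b$ is supported on the sites with $[x-\ell,x+\ell]\subset TI_b$, up to an error that vanishes as $T\to\infty$. On vectors supported there, $G$ agrees with $G_b$, and the image under $G_b-M$ is supported in $TI_b$.

These regions are disjoint, so

$$
\|(G-M)W^T\Psi\|^2=\sum_b\langle\Psi|Y_b|\Psi\rangle+o(1).
$$

The remainder is uniform in the offsets, because all the operators are contractions. It is uniform over unit vectors of $\mathcal K$, because $\mathcal K$ is finite dimensional. By (16), the right side is at most $4\varepsilon^2$ for large $T$.

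Finally, (1) gives $W^TMW^T=M$, and hence

$$
W^TGW^T-M=W^T(G-M)W^T.
$$

This proves Proposition 3, and with it Theorems 1 and 2. ∎

## IV. Concluding remarks

We have shown that a DTQW under position measurements obeys the same $1/N$ loss law as the continuous-time QZE. When the measured subspace may vary, there is no critical coin angle. For every $0<\theta<\pi/2$, the probability of recovering the state tends to one as $N$ grows, whereas every schedule confined to the origin loses the particle at long times. Theorem 1 also achieves the preservation of the coin state at an arbitrary position proposed in Ref. [5].

Since (4) is an operator-norm bound, the state may be unknown or entangled with a reference system. The number of measurements needed for a given accuracy does not grow with the size of $\Omega$, the displacement $a$, or the duration $t$. Postselection is not needed for the fidelity bound either. If the outcomes are ignored, the final density matrix is at least $K|\Psi\rangle\langle\Psi|K^\dagger$, so its fidelity with $R^a\Psi$ is at least $1-2C/(N\sin^2\theta)$.

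The construction establishes what is possible in principle. The particle leaves $\Omega$ and is brought back, and the measured sets are large and are obtained by an existence argument. The constant $C$ is large, and we do not claim that the dependence on $\theta$ is optimal. We also give no estimate of the required duration, which depends on $N$, $\theta$, $\Omega$ and $a$. Finding the best constant in (5), and deciding whether a duration polynomial in $N$ suffices, remain open.
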